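\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{conclusion}{Conclusion}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\Ham}{\mathcal H}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\begin{center}
{\large\bf Jacobi Fields in terms of the Cometric, with\\ \vspace{.2cm}
Applications to the Hopf--Rinow Problem for Smooth Shapes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
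We prove that two smooth isotopic shapes can be joined by a \emph{smooth} minimizing geodesic, for the metrics induced by a right-invariant Sobolev metric of any real order $s>d/2+1$ on the diffeomorphisms of a $d$-dimensional space. The shapes may be diffeomorphisms, volume-preserving diffeomorphisms, parametrized or unparametrized submanifolds, or densities. Minimizers were known to exist in Sobolev completions, but their smoothness was known only in the absence of conjugacy. We write the Jacobi equation in terms of the cometric. The Hessian of the cometric has finite rank when the momentum is carried by finitely many landmarks, so it is compact for every momentum. It follows that the exponential map is Fredholm at every velocity of finite energy, and that every geodesic is as smooth as its endpoints. We also show that the minimizer is unique for an open and dense set of smooth data, and we solve the same existence problem for Sobolev metrics on immersed closed curves.
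\end{abstract}

\section{Introduction}
A Riemannian metric on a space of shapes is used above all to compare two given shapes by means of a shortest path between them. In finite dimensions such a path is provided by the Hopf--Rinow theorem. In infinite dimensions it need not exist: two points of a complete connected Hilbert manifold may be joined by no minimizing geodesic~\cite{Gr}, and even by no geodesic at all~\cite{At}. The manifolds of \emph{smooth} shapes are further still from the classical setting, since they are Fr\'echet manifolds and their metrics are weak.

For metrics induced by the action of diffeomorphisms, half of the problem has long been understood. Optimal velocity fields exist by weak compactness~\cite{DGM,Yo}. For the Sobolev norm of order $s>d/2+1$, Bruveris and Vialard~\cite{BV} showed that their flows are minimizing geodesics in the Hilbert manifold $\DD^s$ of $H^s$ diffeomorphisms; see~\cite{BHM} for a general framework, and~\cite{Br15} for the analogous theorem on immersed curves. These minimizers, however, come with only as many derivatives as the energy controls. The remaining half of the problem is the following: \emph{if the two shapes are smooth, does the shortest path consist of smooth shapes?} Without an answer one does not even know whether the exponential map of the smooth diffeomorphism group is onto its identity component.

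Several partial answers are available. Geodesics preserve the smoothness of their \emph{initial} data~\cite{EM}. Endpoints that are close in a strong enough norm were treated on the circle and the two-torus in~\cite{CK,KLT}. The closest result is that of Bruveris~\cite{Br17}, who proved that a geodesic is as smooth as its endpoints provided that they are \emph{not conjugate} along it. Ebin, Misio{\l}ek and Preston~\cite{EMP,MP} showed that many exponential maps on diffeomorphism groups are Fredholm, and Heslin~\cite{He} obtained boundary-value regularity by related methods. Those arguments concern geodesics that already have more derivatives than the energy controls, so they do not apply to the minimizers above. For the $L^2$ metric of hydrodynamics, which we do not treat, see~\cite{DHM}.

Here we answer the question affirmatively, with no assumption on conjugate points or on the distance between the shapes (Theorem~\ref{th:HR}). The result holds for every real $s>d/2+1$, on $\R^d$ and on closed manifolds, and it includes unparametrized submanifolds, where the correspondence between the two shapes is itself an unknown. In particular, every smooth diffeomorphism isotopic to the identity is the time-one map of a smooth, length-minimizing solution of the geodesic equation (EPDiff). To our knowledge the general case was open for each of the spaces that we consider.

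The method comes from Micheli, Michor and Mumford~\cite{MMM}. They observed that the cometric passes to quotients by restriction, and that on the manifold of landmarks each of its entries involves only two points. They then expressed curvature through the derivatives of the cometric, leaving the metric undifferentiated in a single term; the extension to submanifolds is in~\cite{MMM2}. We do the same for Jacobi fields, and use the sparsity in a qualitative way. If a momentum is supported on $N$ landmarks, its norm depends on the positions of those landmarks alone, and so its Hessian has finite rank. Such momenta are dense. Hence the Hessian is compact for \emph{all} momenta, however rough they are. This yields the Fredholm property at the regularity of the energy, which is what is needed to carry the equivariance argument of~\cite{Br17} through conjugate points.

Section~\ref{s:shapes} describes the shape manifolds and their cometrics. Section~\ref{s:jacobi} proves a general identity for Jacobi fields and deduces a Fredholm criterion, which is verified for shapes in Section~\ref{s:hess}. In Section~\ref{s:smooth} we obtain smoothness and generic uniqueness of minimizers, and we treat Sobolev metrics on immersions.

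\section{Riemannian Manifolds of Shapes}\label{s:shapes}
\subsection{Preliminaries on Sobolev diffeomorphisms}
The ambient space $M$ is either $\R^d$ or a closed, connected, oriented manifold of dimension~$d$. We embed $M$ in $\R^m$ and write $r$ for the nearest point projection of a tubular neighborhood onto~$M$; if $M=\R^d$ then $m=d$ and $r=\id$. Fix a real number $s>d/2+1$, and let $\DD^s$ be the group of orientation-preserving diffeomorphisms of class $H^s$. On $\R^d$ this means $\varphi-\id\in H^s$, and $\varphi$ is called \emph{smooth} if $\varphi-\id$ lies in every $H^j$.

Let $V$ be the space of $H^s$ vector fields on $M$, with an inner product that induces its topology. We always assume:
\par\smallskip
\noindent{\bf (V1)} the right-invariant metric $G_\varphi(w,w):=\|w\circ\varphi^{-1}\|_V^2$ is smooth on $\DD^s$;
\par\noindent{\bf (V2)} if $M=\R^d$, the inner product is invariant under translations.
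\par\smallskip\noindent
The standard norm $\|(1-\Delta)^{s/2}u\|_{L^2}$ has these properties: see~\cite{EM} for integer $s$, and \cite{BEK,BBCEK} for real~$s$. Since $V\subset C^1$, it has a reproducing kernel $K(y,y')$, which we view as an $m\times m$ matrix. We shall use three known facts.
\par\smallskip
\noindent{\bf (F1)} $\DD^s$ is a Hilbert manifold and a topological group, and composition $H^s\times\DD^s\to H^s$ is continuous~\cite{IKT}.
\par\noindent{\bf (F2)} Every $u\in L^1([0,1],V)$ has a flow $\varphi^u\in C([0,1],\DD^s)$ with $\varphi^u_0=\id$, and $u\mapsto\varphi^u$ is continuous between these spaces~\cite{BV}.
\par\noindent{\bf (F3)} If $M$ is closed and $\nu$ is a smooth volume form, then $\varphi\mapsto\varphi^*\nu$ is a smooth submersion from $\DD^s$ to the $H^{s-1}$ volume forms of the same total volume~\cite{EM}. Its differential is $u\circ\varphi\mapsto\varphi^*\big((\operatorname{div}_\nu u)\,\nu\big)$.
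\par\smallskip\noindent
For the elementary geometry of strong Riemannian Hilbert manifolds (geodesics, variation formulas, Jacobi fields) we refer to~\cite{Kl}.

\subsection{The matching problems}\label{ss:match}
A shape will be a map $q$ from a parameter manifold $S$ to $M$; one may think of $S$ as a continuum of landmark labels. The shapes form a submanifold $Q$ of $\HH:=H^\sigma(S,\R^m)$, of one of the following types.
\par\smallskip
\noindent{\bf (Q1)} \emph{Diffeomorphisms.} Here $S=M$, $\sigma=s$ and $Q=\DD^s$. On $\R^d$ we use $\varphi-\id\in\HH$ as a coordinate.
\par\noindent{\bf (Q2)} \emph{Volume-preserving diffeomorphisms.} Here $S=M$ is closed, $\sigma=s$, and $Q=\{\varphi\in\DD^s:\varphi^*\nu=\mu\}$, for smooth volume forms $\mu,\nu$ of equal total volume. In this case $V$ is replaced by its subspace of $\nu$-divergence-free fields, and $K$ by the kernel of that subspace.
\par\noindent{\bf (Q3)} \emph{Embeddings.} Here $S$ is a closed manifold of dimension $k<d$, $\sigma=s-(d-k)/2$, and $Q=\{\varphi\circ\iota:\varphi\in\DD^s\}$ for a fixed smooth embedding $\iota:S\to M$. Note that $\sigma>k/2+1$.
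\par\smallskip\noindent
The \emph{target} of the matching is a submanifold $\NN\subset Q$, again of one of three types.
\par\smallskip
\noindent{\bf (N1)} $\NN=\{q_1\}$, where $q_1\in Q$ is smooth.
\par\noindent{\bf (N2)} In case (Q3), $\NN=\{q\in Q:q(S)=q_1(S)\}$, where $q_1\in Q$ is smooth. This is the matching of \emph{unparametrized submanifolds}.
\par\noindent{\bf (N3)} In case (Q1) with $M$ closed, $\NN=\{\varphi:\varphi^*\nu=\mu\}$, with $\mu,\nu$ as in (Q2). This is the matching of \emph{densities}.
\par\smallskip\noindent
The distance from a source $q_0\in Q$ to the target is defined by
\begin{equation}\label{eq:dist}
\operatorname{dist}(q_0,\NN)^2:=\inf\Big\{\int_0^1\|u_t\|_V^2\,dt\;:\;u\in L^2([0,1],V),\ \varphi^u_1\circ q_0\in\NN\Big\}.
\end{equation}

\subsection{The cometric and the existence of minimizers}
\begin{notation}
Brackets $\langle p,J\rangle$ denote the pairing of a \emph{momentum} $p\in\HH^*$ with a vector $J\in\HH$. For $a\in S$ and $\xi\in\R^m$, the momentum $\xi\delta_a$ is the functional $J\mapsto\xi\cdot J(a)$. Finite sums of these will be called \emph{landmark momenta}. They are dense in $\HH^*$, because $\HH$ is reflexive and a function that vanishes at every point is zero.
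\end{notation}

Let $\Omega$ be the set of those $x\in\HH$ for which $r\circ x$ is defined and lies in $\DD^s$ (cases Q1, Q2) or in $Q$ (case Q3). For $x\in\Omega$ put
\[
\ev_x:V\to\HH,\quad \ev_x u:=u\circ r\circ x,\qquad\qquad \KK_x:=\ev_x\,\ev_x^*:\HH^*\to\HH .
\]

\begin{proposition}\label{pr:com}
The set $\Omega$ is open and $\KK:\Omega\to L(\HH^*,\HH)$ is smooth. For $q\in Q$, both $\ev_q$ and $\KK_q$ have range $T_qQ$. The entries of $\KK$ are
\begin{equation}\label{eq:entries}
\big\langle\xi\delta_a,\KK_x(\xi'\delta_b)\big\rangle=\xi\cdot K\big(r(x(a)),r(x(b))\big)\,\xi' .
\end{equation}
\end{proposition}
\begin{proof}
Formula \eqref{eq:entries} is the reproducing property. The map $x\mapsto r\circ x$ is smooth, so it is enough to consider maps with values in~$M$.

In cases (Q1) and (Q2) the spaces $E_\varphi:=\ev_\varphi V$ form a smooth bundle over $\DD^s$. It is the tangent bundle in the first case, and the kernel of the differential in (F3) in the second. Thus $E_q=T_qQ$ for $q\in Q$. The map $\ev_\varphi$ is an isometry of $V$ onto $(E_\varphi,G_\varphi)$. Therefore $\KK_\varphi=j_\varphi G_\varphi^{-1}j_\varphi^*$, where $j_\varphi:E_\varphi\to\HH$ is the inclusion, and this is smooth by (V1).

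In case (Q3) let $\mathrm{tr}:H^s(M,\R^m)\to\HH$ be composition with $\iota$, which is bounded and onto by the trace theorem. A vector field along $q=\varphi\circ\iota$ of class $H^\sigma$ can be extended to an element of $H^s(M,\R^m)$, and then projected to $T_\varphi\DD^s$ by $dr(\varphi)$. Hence $\varphi\mapsto\varphi\circ\iota$ is a submersion from $\DD^s$ to $H^\sigma(S,M)$. So $Q$ is open in $H^\sigma(S,M)$, the operator $\ev_q$ is onto $T_qQ$, and locally $\varphi$ may be chosen as a smooth function of~$q$. Smoothness now follows from $\KK_q=\mathrm{tr}\,\KK_\varphi\,\mathrm{tr}^*$.

In all cases $\ev_q$ has closed range, so $\ev_q\ev_q^*$ has the same range.
\end{proof}

Thus $\KK_q$ is the cometric of the smooth strong Riemannian metric
\[
g_q(w,w)=\min\{\|u\|_V^2:u\circ q=w\}
\]
on $Q$. The next statement is standard~\cite{DGM,Yo,BV}; we include the argument because it will be used again.

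\begin{proposition}\label{pr:exist}
Suppose that the component of $Q$ containing $q_0$ meets $\NN$. Then the infimum \eqref{eq:dist} is attained. The map $u\mapsto(\varphi^u_t\circ q_0)_{t\in[0,1]}$ is a bijection from the optimal fields to the shortest geodesics of $(Q,g)$ from $q_0$ to $\NN$. These geodesics meet $\NN$ orthogonally.
\end{proposition}
\begin{proof}
By (F1) and (F2), $q_t=\varphi_t^u\circ q_0$ is an $H^1$ path in $Q$, and $g(\dot q_t,\dot q_t)\le\|u_t\|_V^2$. Conversely, given an $H^1$ path, define its horizontal lift $u_t\in V$ by $\langle u_t,v\rangle_V=g_{q_t}(\dot q_t,v\circ q_t)$ for all $v\in V$. It is measurable in $t$, it satisfies $u_t\circ q_t=\dot q_t$, and it is the only such field with $\|u_t\|_V^2=g(\dot q_t,\dot q_t)$. Uniqueness for ordinary differential equations gives $q_t=\varphi^u_t\circ q_0$. So optimal fields correspond to paths of least energy, and those are geodesics orthogonal to~$\NN$.

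For existence, take a minimizing sequence $u^i$ converging weakly to $u$. For $y\in M$,
\[
\varphi^{u^i}_t(y)-\varphi^u_t(y)=\int_0^t(u^i_\tau-u_\tau)\big(\varphi^u_\tau(y)\big)\,d\tau+\int_0^t\Big[u^i_\tau\big(\varphi^{u^i}_\tau(y)\big)-u^i_\tau\big(\varphi^u_\tau(y)\big)\Big]d\tau .
\]
The first integral is equicontinuous in $t$ and tends to zero. Since $V\subset C^1$, Gronwall's inequality gives $\varphi^{u^i}_1(y)\to\varphi^u_1(y)$. The maps $\varphi_1^{u^i}$ are uniformly Lipschitz, so the convergence is locally uniform. Each of the conditions (N1)--(N3) is preserved by locally uniform limits within $Q$; for (N3), write it as $\varphi_*\mu=\nu$. Hence $u$ is admissible, and it is optimal by lower semicontinuity of the norm.
\end{proof}

\begin{conclusion}
Each matching problem is solved by a geodesic in a Hilbert manifold, whose momentum is at first only a distribution of class $H^{-\sigma}$. The metric of this manifold is defined implicitly, but its cometric has the two-point form \eqref{eq:entries}. We therefore study Jacobi fields in terms of the cometric.
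\end{conclusion}

\section{Jacobi Fields in terms of the Cometric}\label{s:jacobi}
\subsection{General setting and notation}
In this section $\HH$ is any real Hilbert space, $\Omega\subset\HH$ is open, $Q\subset\Omega$ is a submanifold, and $\KK:\Omega\to L(\HH^*,\HH)$ is a smooth map such that:
\par\smallskip
\noindent{\bf (C1)} $\KK_x$ is symmetric and nonnegative for all $x\in\Omega$;
\par\noindent{\bf (C2)} $\KK_q$ has range $T_qQ$ for all $q\in Q$.
\par\smallskip\noindent
The kernel of $\KK_q$ is then the annihilator of $T_qQ$, and the formula $g_q(\KK_qp,J)=\langle p,J\rangle$, for $J\in T_qQ$, defines a smooth strong metric on~$Q$. We allow $\KK$ to be degenerate so that we can use the linear coordinates of $\HH$ throughout. The Hamiltonian and its equations are
\begin{equation}\label{eq:ham}
\Ham(x,p):=\tfrac12\langle p,\KK_xp\rangle,\qquad \dot x=\KK_xp,\qquad\dot p=-\partial_x\Ham(x,p).
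\end{equation}

\begin{lemma}\label{le:lift}
Let $\gamma:[0,1]\to Q$ be a geodesic and let $\KK_{\gamma(0)}p_0=\dot\gamma(0)$. Then the solution of \eqref{eq:ham} with initial value $(\gamma(0),p_0)$ exists on $[0,1]$, and its first component is~$\gamma$.
\end{lemma}
\begin{proof}
Cover $\gamma$ by finitely many charts $(y,z)$ in which $Q=\{z=0\}$, and let $(\xi,\zeta)$ be the dual coordinates. Equations \eqref{eq:ham} keep their form in these coordinates. On $\{z=0\}$ the only nonzero block of $\KK$ is the $\xi\xi$ block, and it equals $g^{-1}$. So there $\dot z=0$, and $(y,\xi)$ obeys the cogeodesic equations of~$Q$. The $\zeta\zeta$ block is nonnegative and vanishes on $\{z=0\}$, so its first derivative vanishes there too. The remaining equation $\dot\zeta=-\partial_z\Ham$ is therefore affine in $\zeta$, and its solution does not blow up.
\end{proof}

\begin{notation}
We write $\partial_J$ for the derivative with respect to $x$ in the direction $J$. The \emph{Hessian of the cometric} is the bilinear form on $\HH$
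\[
\WW_{x,p}(J,J'):=\tfrac12\big\langle p,(\partial_J\partial_{J'}\KK_x)\,p\big\rangle ,
\]
and we put $B_{x,p}J:=(\partial_J\KK_x)p$.

Let $\NN$ be an immersed submanifold of $Q$, with a local parametrization $\chi$ such that $\chi(0)=q$. A momentum $p\in\HH^*$ is \emph{conormal} at $q$ if it annihilates $T_q\NN$. For such $p$ the \emph{second fundamental form}
\[
\II_p\big(d\chi(0)\xi,\,d\chi(0)\xi'\big):=\big\langle p,d^2\chi(0)(\xi,\xi')\big\rangle
\]
does not depend on $\chi$. We denote by $\NN^\perp\subset TQ$ the normal bundle with respect to $g$, and by $\exp^\perp$ the restriction of the exponential map to it. When $\NN$ is a point, $\exp^\perp$ is the usual exponential map.

A bounded bilinear form $b$ is \emph{compact} if it is a norm limit of forms of finite rank. In that case $\sup_{\|J'\|\le1}|b(J_i,J')|\to0$ for every weakly null sequence $J_i$.
\end{notation}

\subsection{The basic identity}
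Let $\mathcal C$ be the bundle of pairs $(q,p)$ with $q\in\NN$ and $p$ conormal at~$q$. The bundle map $(q,p)\mapsto\KK_qp$ sends $\mathcal C$ onto $\NN^\perp$: a normal vector $w$ is the image of any extension of $g_q(w,\cdot)$ to~$\HH$.

\begin{proposition}\label{pr:id}
Let $(\gamma,p)$ be a solution of \eqref{eq:ham} on $[0,1]$ starting in $\mathcal C$. Let $(J,\pi)$ be a solution of the linearized equations whose initial value is tangent to $\mathcal C$. Then $\dot J-B_{\gamma,p}J=\KK_\gamma\pi$, and
\begin{equation}\label{eq:id}
\boxed{\;\int_0^1\langle\pi,\KK_\gamma\pi\rangle\,dt=\langle\pi(1),J(1)\rangle+\II_{p(0)}\big(J(0),J(0)\big)+\int_0^1\WW_{\gamma,p}(J,J)\,dt.\;}
\end{equation}
\end{proposition}
\begin{proof}
Linearizing \eqref{eq:ham} gives
\[
\dot J=BJ+\KK\pi,\qquad\langle\dot\pi,J'\rangle=-\WW(J,J')-\langle\pi,BJ'\rangle\quad\text{for all }J'\in\HH .
\]
The terms containing $B$ cancel in $\frac{d}{dt}\langle\pi,J\rangle=\langle\pi,\KK\pi\rangle-\WW(J,J)$. Next we differentiate the relation $\langle p,d\chi\,\xi'\rangle=0$ along a curve in $\mathcal C$. This gives $J(0)\in T\NN$ and $\langle\pi(0),J'\rangle=-\II_{p(0)}(J(0),J')$ for all $J'\in T\NN$. Now integrate in time.
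\end{proof}

\begin{remark}
The left-hand side of \eqref{eq:id} is $\int_0^1 g(\dot J-BJ,\dot J-BJ)\,dt$. As in the curvature formula of~\cite{MMM}, the metric enters in one term only, and is not differentiated. The first derivative of the cometric has been absorbed into a square, so we need to know nothing about $B$ except that it is bounded.
\end{remark}

\subsection{A Fredholm criterion}
We add one more assumption, which certainly holds if $\WW_{q,p}$ is compact:
\par\smallskip
\noindent{\bf (C3)} for all $q\in Q$, $p\in\HH^*$ and every weakly null sequence $J_i$ in $\HH$, $\limsup_i\WW_{q,p}(J_i,J_i)\le0$.

\begin{theorem}\label{th:fred}
Assume {\rm(C1)--(C3)}, and let $\NN$ be an immersed submanifold of $Q$ all of whose forms $\II_p$ are compact. Then the differential of $\exp^\perp$ is a Fredholm operator of index zero at every point of its domain.
\end{theorem}
\begin{proof}
Let $w\in\NN^\perp$ be the initial velocity of a geodesic $\gamma:[0,1]\to Q$, and let $T$ be the differential of $\exp^\perp$ at~$w$. We first show that $T$ has finite-dimensional kernel and closed range. If this fails, there is an orthonormal, hence weakly null, sequence $z_i$ with $Tz_i\to0$.

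Choose $(\gamma(0),p_0)\in\mathcal C$ above $w$. The differential of $\mathcal C\to\NN^\perp$ at this point is onto, so it has a bounded right inverse. We use it to lift the $z_i$ to a weakly null sequence of vectors tangent to $\mathcal C$. Let $(J_i,\pi_i)$ be the solutions of the linearized equations with these initial values. They are uniformly bounded on $[0,1]$ and weakly null at each time. By Lemma~\ref{le:lift}, $J_i$ is the Jacobi field determined by $z_i$, so that $J_i(1)=Tz_i\to0$.

Consider the right-hand side of \eqref{eq:id}. Its first term tends to zero because $J_i(1)\to0$, and its second because $\II_{p_0}$ is compact. The upper limit of the third is at most zero, by (C3) and Fatou's lemma. Since $\|\KK\pi\|^2\le\|\KK\|\langle\pi,\KK\pi\rangle$, we conclude that
\[
\dot J_i-BJ_i=\KK\pi_i\longrightarrow0\quad\text{in }L^2([0,1],\HH).
\]
Gronwall's inequality, applied backwards from $t=1$, shows that $J_i\to0$ in $H^1([0,1],\HH)$. But $(J_i(t),\dot J_i(t))$ is the image of $z_i$ under the differential of the geodesic flow, whose inverse is bounded uniformly for $t\in[0,1]$. Hence $z_i\to0$, a contradiction.

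The same argument applies at $tw$ for each $t\in[0,1]$. So the differentials of $\exp^\perp$ at these points form a continuous path of semi-Fredholm operators. The one at $t=0$ is an isomorphism, and the index is constant along such a path~\cite[Chapter~IV, \S5]{Ka}.
\end{proof}

\section{The Cometric of the Manifolds of Shapes}\label{s:hess}
We return to the manifolds (Q1)--(Q3), which satisfy (C1) and (C2) by Proposition~\ref{pr:com}.

\subsection{Landmark momenta}
\begin{proposition}\label{pr:cpt}
In cases {\rm(Q1)--(Q3)} the form $\WW_{x,p}$ is compact for all $x\in\Omega$ and all $p\in\HH^*$.
\end{proposition}
\begin{proof}
Suppose first that $p=\sum_{a\in A}p_a\delta_a$, where $A\subset S$ consists of $N$ points. By \eqref{eq:entries},
\[
\Ham(x,p)=\tfrac12\sum_{a,b\in A}p_a\cdot K\big(r(x(a)),r(x(b))\big)\,p_b .
\]
If $J$ vanishes on $A$, then $\partial_J\Ham(x,p)=0$ for all $x$, and therefore $\WW_{x,p}(J,\cdot)=0$. So $\WW_{x,p}$ has rank at most $mN$. For arbitrary momenta $p,p'$ we have, in operator norms,
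\[
\|\WW_{x,p}-\WW_{x,p'}\|\le\tfrac12\|\partial^2\KK_x\|\,\big(\|p\|+\|p'\|\big)\,\|p-p'\| .
\]
The result follows because landmark momenta are dense.
\end{proof}

\begin{remark}
For a scalar translation-invariant kernel on $\R^d$ and a landmark momentum,
\[
\WW_{q,p}(J,J)=\tfrac12\sum_{a,b}(p_a\cdot p_b)\;D^2K\big(q(a)-q(b)\big)\big(J(a)-J(b),\,J(a)-J(b)\big).
\]
This is one of the summands of the term $R_1$ in the sectional curvature of landmarks~\cite{MMM}. Note that the proof above makes no use of Rellich's theorem, so it applies to $S=\R^d$ as well.
\end{remark}

\subsection{The second fundamental form of the targets}
\begin{lemma}\label{le:II}
The forms $\II_p$ are compact in each of the following cases:
\par\noindent{\rm(a)} $S$ is closed, $\sigma>\dim S/2+1$, $q_1:S\to\R^m$ is a smooth immersion, and $\NN$ is an open part of the orbit $\{q_1\circ\psi\}$, where $\psi$ ranges over the $H^\sigma$ diffeomorphisms of $S$;
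\par\noindent{\rm(b)} $\NN$ is of type {\rm(N3)}.
\end{lemma}
\begin{proof}
(a) The map $\psi\mapsto q_1\circ\psi$ is a smooth immersion into $\HH$, since $dq_1$ has a smooth pointwise left inverse. Using the exponential map of a smooth metric on $S$, parametrize the orbit by $\chi(\xi)(a)=q_1(\exp_{\psi(a)}\xi(a))$. This value depends on $\xi$ only through $\xi(a)$. Hence $\langle p,d^2\chi(0)\rangle$ has finite rank for landmark momenta, and it is compact for all $p$ by density.

(b) Here $\NN$ is itself a manifold of type (Q2). Let $\Ham'$, $\WW'$ and $g'$ be its Hamiltonian, Hessian and metric. If $p$ is conormal at $q$, the nonnegative function $\Ham'(\cdot,p)$ vanishes at $q$, and so does its first derivative. Let $J=d\chi(0)\xi$, $J'=d\chi(0)\xi'$, $x_\varepsilon=\chi(\varepsilon\xi)$ and $w_\varepsilon=d\chi(\varepsilon\xi)\xi'$. The Cauchy--Schwarz inequality gives
\[
\langle p,w_\varepsilon\rangle^2\le2\Ham'(x_\varepsilon,p)\,g'_{x_\varepsilon}(w_\varepsilon,w_\varepsilon).
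\]
Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we obtain
\[
\II_p(J,J')^2\le\WW'_{q,p}(J,J)\,g'_q(J',J').
\]
By Proposition~\ref{pr:cpt}, $\II_p(J_i,\cdot)\to0$ in norm for every weakly null sequence $J_i$. So $\II_p$ is compact.
\end{proof}

A target of type (N2) is open in $H^\sigma(S,q_1(S))$, and is covered by part (a). For (N1) there is nothing to check. Theorem~\ref{th:fred} therefore gives:

\begin{corollary}\label{co:fred}
For the manifolds {\rm(Q1)--(Q3)}, the exponential map at every point and the normal exponential maps of the targets {\rm(N2)} and {\rm(N3)} are Fredholm maps of index zero.
\end{corollary}

\section{Geodesics between Smooth Shapes}\label{s:smooth}
\subsection{Regularity of the boundary value problem}
We now use the symmetry of the problem under reparametrization. Let $\HH=H^\sigma(S,\R^m)$. For a smooth vector field $X$ on $S$ with flow $\eta_h$, the operators $R_hx:=x\circ\eta_h$ form a strongly continuous group on $\HH$. We assume:
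\par\smallskip
\noindent{\bf (C4)} there is a finite family of smooth vector fields, spanning every tangent space of $S$, whose groups $R_h$ preserve $Q$ and act on it by isometries. Either $S$ is closed, or $S=\R^d$ and the family consists of the coordinate fields.

\begin{theorem}\label{th:reg}
Assume {\rm(C1)--(C4)}. Let $\gamma:[0,1]\to Q$ be a geodesic, let $j\ge1$ be an integer, and suppose that $\gamma(1)\in H^{\sigma+j}$. Suppose also that one of the following holds:
\par\noindent{\rm(i)} $\gamma(0)\in H^{\sigma+j}$;
\par\noindent{\rm(ii)} $\gamma$ starts orthogonally from an immersed submanifold $\NN$ that has compact forms $\II_p$, and on which the groups $R_h$ act continuously.
\par\noindent Then $\gamma\in C^\infty([0,1],H^{\sigma+j})$.
\end{theorem}
\begin{proof}
Let $w=(\gamma(0),\dot\gamma(0))\in\HH\times\HH$. In case (i), define $\Psi$ near $w$ in $TQ$ as the map that sends the initial data of a geodesic to its two endpoints. In case (ii), let $\Psi=\exp^\perp$, defined near $w$ in $\NN^\perp$. In both cases $d\Psi(w)$ is Fredholm by Theorem~\ref{th:fred}; in case (i) it is block triangular, with the identity and the differential of $\exp_{\gamma(0)}$ on the diagonal.

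The kernel of $d\Psi(w)$ is a finite-dimensional subspace of $\HH\times\HH$. We can therefore choose a linear map $\Pi:\HH\times\HH\to\R^l$ that is injective on this kernel, and is given by integration against smooth compactly supported functions. The differential of $(\Psi,\Pi)$ at $w$ is then injective with closed range. By the inverse function theorem, $(\Psi,\Pi)$ has a smooth left inverse near~$w$.

Let $X$ be one of the fields in (C4), and put $w_h:=(R_h\gamma(0),R_h\dot\gamma(0))$. This is a continuous curve in the domain of $\Psi$, and $w_h$ is the initial value of the geodesic $R_h\gamma$. So $\Psi(w_h)$ equals $(R_h\gamma(0),R_h\gamma(1))$ in case (i), and $R_h\gamma(1)$ in case (ii). By hypothesis it is a $C^j$ function of $h$. The function $h\mapsto\Pi w_h$ is smooth, because a change of variables moves $\eta_h$ onto the test functions. Applying the left inverse, we find that $w_h$ is a $C^j$ function of $h$ near $0$.

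The geodesic flow is smooth, so $h\mapsto R_h\gamma$ is of class $C^j$ with values in $C^l([0,1],\HH)$, for every~$l$. Its $j$-th derivative at $h=0$ is $X^j\gamma$, as one sees by pairing with test functions. Thus $X^j\gamma\in C^\infty([0,1],H^\sigma)$ for every $X$ in the family. The operator $\sum_X(X^j)^*X^j$ is elliptic of order $2j$, and it takes $\gamma$ into $C^\infty([0,1],H^{\sigma-j})$. Elliptic regularity completes the proof.
\end{proof}

\begin{remark}
When $d\Psi(w)$ is invertible, $\Pi$ is not needed and this is the argument of~\cite{Br17}. The Fredholm property shows that at a conjugate point only finitely many coordinates are lost, and these can be chosen to depend smoothly on~$h$.
\end{remark}

\subsection{The Hopf--Rinow theorem for smooth shapes}
\begin{theorem}\label{th:HR}
Let $s>d/2+1$ and assume {\rm(V1)} and {\rm(V2)}. Let $Q$ and $\NN$ be as in Section~\ref{ss:match}, and let $q_0\in Q$ be a smooth shape whose component meets~$\NN$. Then the infimum \eqref{eq:dist} is attained, and for every optimal field $u$ the path $t\mapsto\varphi^u_t\circ q_0$ belongs to $C^\infty([0,1],H^{\sigma+j})$ for all~$j$. More generally, every geodesic of $Q$ with smooth endpoints is smooth, whether or not it is minimizing.
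\end{theorem}
\begin{proof}
Conditions (C1)--(C3) were proved in Propositions~\ref{pr:com} and~\ref{pr:cpt}. We check (C4). For closed $S$ we have $\ev_{q\circ\eta}u=(\ev_qu)\circ\eta$, so every smooth reparametrization that preserves $Q$ is an isometry.

In case (Q1) with target (N1), any spanning family will do. In case (Q2), and for the target (N3), we take $\mu$-divergence-free fields. Finitely many of these span the tangent spaces of $M$, and their flows preserve the condition $\varphi^*\nu=\mu$.

In case (Q3), extend $\iota_*X$ to a smooth compactly supported field on $M$, with flow $\tilde\eta_h$. Then $\varphi\circ\iota\circ\eta_h=\varphi\circ\tilde\eta_h\circ\iota$, so $R_h$ preserves $Q$. It clearly preserves a target of type (N2) as well.

Finally, for $S=M=\R^d$, translating the coordinate $\varphi-\id$ amounts to conjugating $\varphi$ by a translation. This is an isometry by (V2).

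By Proposition~\ref{pr:exist} optimal fields exist, and each gives a geodesic that meets $\NN$ orthogonally. We reverse it and apply Theorem~\ref{th:reg} for every $j$. We use part (i) for (N1), and part (ii) together with Lemma~\ref{le:II} for (N2) and (N3). The last assertion is part (i) again.
\end{proof}

\begin{corollary}
Under the assumptions {\rm(V1)} and {\rm(V2)}, with $s>d/2+1$, the following hold.
\par\noindent{\rm(a)} Any two elements in the same component of the group of smooth diffeomorphisms of $M$ are joined by a minimizing geodesic within that group. In particular, its Riemannian exponential map is onto the identity component. If $M$ is closed, the same is true for the volume-preserving group.
\par\noindent{\rm(b)} The distance between two isotopic smooth embeddings of a closed manifold in $M$, or between two isotopic smooth closed submanifolds, is realized by a smooth isotopy.
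\par\noindent{\rm(c)} If $M$ is closed, the distance between two smooth volume forms of equal total volume is realized by a smooth flow.
\end{corollary}
\begin{proof}
Only the hypothesis on components needs checking. In (b) it follows from the isotopy extension theorem, with $\iota=q_0$. In (c) it follows from Moser's theorem, with $q_0=\id$.
\end{proof}

In (b) it is the moving submanifold that is smooth. The optimal field $u_t$ has its momentum concentrated on the submanifold, and we do not claim that it is smooth across it.

\subsection{Uniqueness for generic data}
Ekeland~\cite{Ek} proved that, in a complete Hilbert manifold, a residual set of points is joined to a given point by a unique minimizing geodesic. Smooth shapes form a meager subset of $Q$, so his theorem says nothing about them. The Fredholm property gives a stronger conclusion.

\begin{theorem}
Let $Q$ and $\NN$ be as in Section~\ref{ss:match}, and let $Q'$ be the union of the components of $Q$ that meet $\NN$. There is an open set $\mathcal R\subset Q'$ on which problem \eqref{eq:dist} has exactly one solution, and on which the shortest geodesic depends smoothly on the source. The smooth shapes in $\mathcal R$ form an open and dense subset of the smooth shapes in $Q'$, for the $C^\infty$ topology.
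\end{theorem}
\begin{proof}
Let $\mathcal R$ be the set of points that are reached by exactly one shortest geodesic $\exp^\perp(tw)$ from $\NN$, and for which the differential of $\exp^\perp$ at $w$ is invertible.

{\bf 1.} If $\gamma$ is a shortest geodesic from $\NN$ to $\gamma(1)$, then $\gamma(t)\in\mathcal R$ for $0<t<1$. Indeed, a second shortest geodesic to $\gamma(t)$, followed by the rest of $\gamma$, would be a shortest path with a corner. Suppose next that a Jacobi field $J$, arising from a variation of $w$ in $\NN^\perp$, vanishes at $t$. Extended by zero on $[t,1]$, it is a null vector of the index form of $\gamma$. This form is nonnegative, so the extended field is a Jacobi field on all of $[0,1]$, and hence $J=0$. Thus the differential of $\exp^\perp$ is injective, and it is invertible by Corollary~\ref{co:fred}.

{\bf 2.} The set $\mathcal R$ is open. Let $q^i\to q\in\mathcal R$, and let $u^i$ be any optimal field for the source $q^i$. Then $\|u^i\|_{L^2([0,1],V)}=\operatorname{dist}(q^i,\NN)\to\operatorname{dist}(q,\NN)$. As in the proof of Proposition~\ref{pr:exist}, every weak limit of the $u^i$ is optimal for $q$, and so equals the unique optimal field $u$. Since the norms converge, $u^i\to u$ strongly.

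By (F1), (F2) and the local sections used in Proposition~\ref{pr:com}, the corresponding geodesics converge in $\HH$ at every time. Along a subsequence of any given subsequence, their velocities converge at almost every time. The geodesic flow is continuous, so the normal vectors $w^i\in\NN^\perp$ of these geodesics converge to $w$. Now $\exp^\perp$ is a diffeomorphism near $w$, and the choice of $u^i$ was arbitrary. Hence $q^i\in\mathcal R$ for large $i$, and $w$ is a smooth function on $\mathcal R$.

{\bf 3.} If $q\in Q'$ is smooth, a shortest geodesic $\gamma$ from $\NN$ to $q$ is smooth by Theorem~\ref{th:HR}. The points $\gamma(t)\in\mathcal R$ then converge to $q$ in $C^\infty$ as $t\uparrow1$.
\end{proof}

\subsection{Sobolev metrics on immersions}
The criterion also applies to metrics that are defined on the shape itself. Let $S$ be closed of dimension $k$, let $n>k/2+1$ be an integer, and let $Q=\Omega$ be the open set of immersions in $\HH=H^n(S,\R^m)$. Consider the metric
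\begin{equation}\label{eq:inner}
g_x(v,v)=\sum_{j=0}^n c_j\int_S|\nabla^jv|^2\,\mathrm{vol},\qquad c_j\ge0,\quad c_0,c_n>0 ,
\end{equation}
where the connection, the norms and the volume are those induced by~$x$.

\begin{theorem}\label{th:inner}
Every geodesic of \eqref{eq:inner} that joins two smooth immersions is smooth. So is every geodesic that starts orthogonally from the reparametrization orbit of a smooth immersion and ends at a smooth immersion.
\end{theorem}
\begin{proof}
We write $g_x(v,v)=\|\Lambda_xv\|^2$, where the norm is that of a fixed $L^2$ space of tensor fields. This is done by absorbing into $\Lambda_x$ the square roots of the induced metric and volume, taken relative to a smooth background metric. In coordinates, $\Lambda_xv$ is a sum of terms
\[
\Phi(a,Dx)\,D^{i_1}x\cdots D^{i_l}x\;D^jv,\qquad i_1,\dots,i_l\ge2,\quad j+\textstyle\sum_\alpha(i_\alpha-1)\le n ,
\]
where $\Phi$ is smooth and $j\ge1$ whenever $l\ge1$. Since $n-1>k/2$, the Sobolev multiplication theorem shows that $x\mapsto\Lambda_x\in L(\HH,L^2)$ is smooth. The terms with $j<n$ are compact operators, as one sees by approximating $x$ by smooth immersions. The term with $j=n$ controls $D^nv$, and $\Lambda_x$ is injective. So $\Lambda_x$ is bounded below, and $\KK=g^{-1}$ satisfies (C1) and (C2). Condition (C4) is the invariance of \eqref{eq:inner} under reparametrization.

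It remains to check (C3). Put $v=\KK p$. Differentiating $\KK=g^{-1}$ twice gives
\begin{equation}\label{eq:Winner}
\WW(J,J)=\Big(\sup_{\|\Lambda w\|=1}\big[(\partial_J\Lambda\,v,\Lambda w)+(\Lambda v,\partial_J\Lambda\,w)\big]\Big)^2-\|\partial_J\Lambda\,v\|^2-(\Lambda v,\partial_J^2\Lambda\,v),
\end{equation}
where $(\ ,\ )$ is the $L^2$ product. For fixed $f\in L^2$, consider the two forms
\[
(J,w)\mapsto(f,\partial_J\Lambda\,w)\qquad\text{and}\qquad(J,w)\mapsto(f,\partial_J\partial_w\Lambda\,v).
\]
If $x$, $v$ and $f$ are smooth, these are sums of integrals of $D^iJ\,D^jw$ with smooth coefficients, where $i,j\le n$ and $i+j\le n+1$. As $n\ge2$, one of $i,j$ is less than $n$, and the forms are compact by Rellich's theorem. By continuity they are compact for all $x$, $v$ and $f$.

Take $f=\Lambda v$ and a weakly null sequence $J_i$. The supremum in \eqref{eq:Winner} is at most $\|\partial_{J_i}\Lambda\,v\|+o(1)$, and the last term is $o(1)$. This proves (C3). We conclude by Theorem~\ref{th:reg} and Lemma~\ref{le:II}(a).
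\end{proof}

For $S=S^1$, $m\ge2$ and $n\ge2$, Bruveris~\cite{Br15} proved the following. If two curves lie in the same component of $Q$, there is a shortest geodesic between them, and also a shortest geodesic from the first to the reparametrization orbit of the second. The latter meets the orbit orthogonally, so Theorem~\ref{th:inner} applies to both.

\begin{corollary}
For the metrics \eqref{eq:inner} of order $n\ge2$, any two regularly homotopic smooth closed curves, parametrized or not, are joined by a smooth minimizing geodesic.
\end{corollary}

\section{Conclusions}
We have shown that the manifolds of smooth shapes, with Sobolev metrics of order $s>d/2+1$, satisfy the existence statement of the Hopf--Rinow theorem, although they are not metrically complete. The proof rests on identity \eqref{eq:id}, in which all that can obstruct ellipticity is the Hessian of the cometric and the second fundamental form of the target. Both are limits of finite-rank forms attached to finitely many landmarks. As a consequence, conjugate points have finite multiplicity, geodesics inherit the regularity of their endpoints, and optimal matchings are unique for an open and dense set of smooth shapes.

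Several questions remain. At the critical order $s=d/2+1$ the completion is no longer a group of $C^1$ diffeomorphisms, and our argument does not start. Shapes with boundary are not covered either, since reparametrizations only give derivatives tangent to the boundary. Finally, our compactness argument concerns one momentum at a time. A version that is uniform on bounded sets of momenta would be a step towards the Palais--Smale condition, and hence towards counting the geodesics between two shapes by Morse theory.

\end{document}
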